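\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\renewcommand\O{\mathcal{O}}
\newcommand\Sy{\mathfrak{S}_6}
\newcommand\Al{\mathfrak{A}_6}
\newcommand\cC{\mathcal{C}}
\newcommand\cN{\mathcal{N}}
\newcommand\cF{\mathcal{F}}

\begin{document}
\title[The $\mathfrak{S}_6$-symmetric quartic threefolds]{A short proof that the $\mathfrak{S}_6$-symmetric quartic threefolds are not rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no machine computation, of Beauville's theorem that the threefold $\sum x_i=t\sum x_i^4-(\sum x_i^2)^2=0$ in $\P^5$ is irrational unless $t\in\{0,2,4,6,\frac{10}{7}\}$.
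\end{abstract}
\maketitle

\section{Introduction}
Put $p_k=x_1^k+\ldots+x_6^k$, and let $V\subset\C^6$ be the hyperplane $p_1=0$. It is a self-dual representation of $\Sy$, which is irreducible even under the alternating group $\Al$. For $t\in\P^1$ we consider in $\P:=\P(V)$ the quartic
\[X_t:\quad t\,p_4-p_2^2=0\qquad(p_4=0\ \text{ if }\ t=\infty).\]
Let $\rho$ be a primitive cube root of unity, and let $\cN\subset\P$ consist of the $30$ points obtained by permuting the coordinates of $(1,1,\rho,\rho,\rho^2,\rho^2)$. If $t\notin\{0,2,4,6,\frac{10}{7}\}$, the singular points of $X_t$ are exactly those of $\cN$, and they are nodes (\cite{vdG}, Theorem 4.1). Our aim is a simpler proof of the following result of \cite{B2}.

\begin{thm*}[Beauville]
If $t\in\P^1$ is different from $0,2,4,6$ and $\frac{10}{7}$, the threefold $X_t$ is not rational.
\end{thm*}

Beauville's proof follows the method of \cite{B1}: the intermediate Jacobian of a resolution has too many symmetries to be a product of Jacobians. The work lies in determining its tangent space. He relates it to the cubics through $\cN$ by adapting several proofs of Cynk \cite{C}, and he counts these cubics using a theorem of Dimca and Sticlaru \cite{DS} and a computer calculation in the Jacobian ring of $X_t$. A second proof, by Cheltsov, Kuznetsov and Shramov \cite{CKS}, constructs small resolutions of the Coble fourfold, deduces a conic bundle structure over the quintic del Pezzo surface, and applies the theory of Prym varieties.

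We keep Beauville's strategy, but need none of these tools. The new point is that the cubics can be counted one reflection at a time. A cubic which changes sign under a transposition is divisible by the equation of its mirror. This leaves a question about quadrics through $12$ points of $\P^3$, and the answer is evident because the points lie in pairs on the edges of a tetrahedron (Lemma \ref{cubics}). The link with the intermediate Jacobian is read off from the conormal sequence for logarithmic forms (Lemma \ref{hodge}); such forms were used to compute Hodge numbers of singular hypersurfaces by Cynk and Rams \cite{CR}. We conclude by counting the fixed points of one automorphism, an idea found in \cite{Z} and \cite{B3}, \S 3.3.

\section{The $\Al$-module $T_0(JX)$}

From now on $t$ is as in the theorem. Let $b:P\to\P$ be the blow-up of $\cN$, with exceptional divisor $D$. The strict transform $X$ of $X_t$ is smooth, and meets $D$ transversally along a disjoint union $E$ of smooth quadric surfaces. Let $\pi:X\to\P$ be the restriction of $b$, and $H$ the pull-back of a hyperplane. Since $X\sim 4H-2D$ and $K_P\sim -5H+3D$, we have
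\begin{equation}\label{adj}
N_{X/P}\cong\O_X(4H-2E)\ ,\qquad K_X\cong\O_X(E-H)\ .
\end{equation}
These isomorphisms are $\Al$-equivariant, because $\Al$ has no nontrivial character of degree $1$.

Nodes are rational singularities, so $H^i(X,\O_X(kH))=H^i(X_t,\O_{X_t}(k))$. This space is zero for $i=1,2$, and for $i=0$, $k\leq 3$ it is the space of forms of degree $k$ on $V$. Likewise $H^3(X,\O_X)=0$, so the intermediate Jacobian $JX$ is a principally polarized abelian variety, with tangent space $T_0(JX)=H^2(X,\Omega^1_X)$. We write $\cC=H^0(X,\O_X(3H-E))$; by the above, this is the space of cubic forms on $V$ which are zero on $\cN$.

\begin{lem}\label{hodge}
There is an exact sequence of $\Al$-modules $\ 0\to V\to\cC\to T_0(JX)^*\to 0$.
\end{lem}

\begin{proof}
In a standard chart the map $b$ is given by $z_1=w$, $z_i=wv_i$ $(i=2,3,4)$. The forms
\[\frac{dz_1}{w}=\frac{dw}{w}\ ,\qquad \frac{dz_i}{w}=dv_i+v_i\,\frac{dw}{w}\]
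are a basis of $\Omega^1_P(\log D)$, so $\Omega^1_P(\log D)=(b^*\Omega^1_{\P})(D)$. As $X$ is transversal to $D$, restricting logarithmic forms to $X$ gives an exact sequence of vector bundles
\[0\to N^*_{X/P}\to(\pi^*\Omega^1_{\P})(E)\to\Omega^1_X(\log E)\to 0\ .\]
Dualize it and tensor with $K_X$. Putting $\cF=\Omega^1_X(\log E)^*\otimes K_X$ and using (\ref{adj}), we obtain
\begin{equation}\label{main}
0\to\cF\to\pi^*(T_{\P}(-1))\to\O_X(3H-E)\to 0\ .
\end{equation}
By the Euler sequence $0\to\O_X(-H)\to V\otimes\O_X\to\pi^*(T_{\P}(-1))\to 0$, the middle term of (\ref{main}) has $H^0=V$ and $H^1=0$. Hence (\ref{main}) yields an exact sequence
\[V\to\cC\to H^1(X,\cF)\to 0\ .\]
The first map is nonzero, since $V\otimes\O_X\to\O_X(3H-E)$ is surjective; as $V$ is irreducible, it is injective.

By Serre duality, $H^1(X,\cF)$ is dual to $H^2(X,\Omega^1_X(\log E))$. This last space equals $H^2(X,\Omega^1_X)$, because of the residue sequence $0\to\Omega^1_X\to\Omega^1_X(\log E)\to\O_E\to 0$ and the vanishing of $H^1(E,\O_E)$ and $H^2(E,\O_E)$.
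\end{proof}

\begin{lem}\label{cubics}
The representation $\cC$ of $\Sy$ is isomorphic to $V\oplus V$.
\end{lem}

\begin{proof}
On $\cN$ we have $p_2=0$ and $x_1^3=\ldots=x_6^3$. So, as observed in \cite{B2}, $\cC$ contains two copies of $V$, spanned by the forms $x_i^3-x_j^3$ and $(x_i-x_j)\,p_2$ respectively. They are distinct, since the irreducible quadric $p_2$ does not divide $x_1^3-x_2^3$. It remains to prove $\dim\cC\leq 10$.

We claim that \emph{the $(-1)$-eigenspace of a transposition $s$ in $\cC$ has dimension at most $2$}. We may take $s=(5\,6)$. Use on $V$ the coordinates
\[u=x_5-x_6\ ,\qquad y_i=x_i+x_5+x_6\quad(1\leq i\leq 4)\ ;\]
they are coordinates because $\sum y_i=3(x_5+x_6)$. Then $s$ fixes the $y_i$ and changes the sign of $u$, and $p_2-\frac12u^2$ depends only on $y$. Therefore a cubic $f$ with $sf=-f$ can be written
\[f=u\,\bigl(q(y)+\lambda\,p_2\bigr)\ ,\]
with $q$ a quadratic form and $\lambda\in\C$. Suppose $f\in\cC$, and evaluate it at the $12$ points of $\cN$ with $(x_5,x_6)=(\rho,\rho^2)$. There $u\neq 0$, $p_2=0$ and $y_i=x_i-1$, so $q$ vanishes at all permutations of $(\rho-1,\rho^2-1,0,0)$. These are two distinct points on each edge of the coordinate tetrahedron, namely the zeros of $y_i^2-y_iy_j+y_j^2$. So the coefficients of $y_i^2$, $-y_iy_j$ and $y_j^2$ in $q$ are equal for all $i\neq j$. This determines $q$ up to a scalar, and proves the claim.

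The five transpositions $s_i=(i\ \,i+1)$ generate $\Sy$. An invariant cubic on $V$ is a multiple of $p_3$, which does not vanish on $\cN$. Hence the map $f\mapsto(f-s_1f,\ldots,f-s_5f)$ embeds $\cC$ in the direct sum of five spaces of dimension at most $2$.
\end{proof}

Since $V$ is self-dual, the two lemmas together give:

\begin{prop}
As a representation of $\Al$, the tangent space $T_0(JX)$ is isomorphic to $V$.\qed
\end{prop}

\begin{rem}
For the full group $\Sy$, the formula for $K_X$ in (\ref{adj}) must be twisted by $\det V$, which is the sign character; thus $T_0(JX)\cong V\otimes\mathrm{sgn}$. The Proposition of \cite{B2} should be read with this twist, which does not affect the argument given there.
\end{rem}

\section{Proof of the theorem}

We use three classical facts, in which isomorphisms and automorphisms respect the polarizations.
\begin{itemize}
\item[(a)] The intermediate Jacobian of a smooth projective rational threefold is a product of Jacobians of smooth connected curves (\cite{CG}, Cor.~3.26).
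\item[(b)] Every automorphism of such a product permutes its nonzero factors (\cite{CG}, Cor.~3.23).
\item[(c)] If $C$ is a curve of genus $\geq 2$ and $\sigma$ an automorphism of $JC$, then $\sigma$ or $-\sigma$ is induced by an automorphism of $C$ (Torelli's theorem, see \cite{M}, Theorem 12.1).
\end{itemize}

Assume that $X_t$, and hence $X$, is rational. By (a) and the Proposition, $JX$ is a product of at most five nonzero Jacobians, which $\Al$ permutes by (b). Being simple of order $>5!$, the group $\Al$ must preserve each of them. But it acts irreducibly on $T_0(JX)$, so there is only one factor: $JX=JC$ for a curve $C$ of genus $5$.

Let $\sigma$ be the automorphism of $JC$ given by a $3$-cycle. Since $\sigma=(\pm\sigma)^4$, it is induced by an automorphism $\varphi\neq 1$ of $C$, by (c). A $3$-cycle has trace $2$ on $V$, so $\varphi$ has trace $4$ on $H^1(C,\C)\cong V^*\oplus\overline{V^*}$. By the Lefschetz formula, the number of fixed points of $\varphi$ is $2-4=-2$, which is absurd.\qed

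\end{document}
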